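\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\allowdisplaybreaks

\begin{document}

\title{Lambert series and quadratic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identities of the Rogers-Ramanujan type are known for the Lambert series of the Legendre symbols modulo $3$ and $5$. We show that both are cases of one explicit multiple series identity, valid for every odd prime and, more generally, for every primitive quadratic character. For even characters we also give a version whose inner sums are free of signs. We finish by showing that no other real character has a single-sum identity of the same shape.
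\end{abstract}

\keywords{Lambert series, Rogers-Ramanujan type identities, Bailey pairs, quadratic fields}

\maketitle

\section{Introduction}

Let $D$ be the discriminant of a quadratic field. The ideals of its ring of integers are counted, according to their norms, by the Lambert series
$$L_D(q):=\sum_{n\geq1}\frac{(\frac Dn)\,q^n}{1-q^n},$$
where $(\frac Dn)$ is the Kronecker symbol. If $p$ is an odd prime and $D=(-1)^{(p-1)/2}p$, this symbol is the Legendre symbol $(\frac np)$. Write $(a)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. Amdeberhan, Andrews and Ballantine \cite{AAB} recalled the known identity
\begin{equation}\label{mod3}
\sum_{n\geq1}\frac{q^{n^2}(q)_n(q)_{n-1}}{(q)_{2n}}=\sum_{n\geq1}\frac{(\frac n3)\,q^n}{1-q^n},
\end{equation}
asked whether there are others like it, and proved one more \cite[Theorem 4.1]{AAB}:
\begin{equation}\label{mod5}
\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q)_n(q)_{n-1}}{(q)_{2n}}=\sum_{n\geq1}\frac{(\frac n5)\,q^n}{1-q^n}.
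\end{equation}

We extend \eqref{mod3} and \eqref{mod5} to all quadratic fields, real or imaginary, with no condition on the class number. For every $D$ we prove that
\begin{equation}\label{shape}
\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q)_n(q)_{n-1}}{(q)_{2n}}\,P_n(q)=L_D(q),
\end{equation}
where $P_n(q)\in\Z[q,q^{-1}]$ is given by an explicit terminating $q$-hypergeometric multiple sum. The number of summations depends on $D$ but not on $n$. When $D=5$ we get $P_n=1$, and when $D=-3$ we get $P_n=(-1)^{n-1}q^{\binom n2}$. For every $D>0$ we also construct $P_n$ as a sum of products of polynomials with nonnegative coefficients. For instance, if $p$ is one of $5,13,29,53,173,293$ and $k=p-4$, then \eqref{shape} holds for $D=p$ with
\begin{equation}\label{yokoi}
P_n(q)=\sum_{\substack{n\geq N_1\geq\cdots\geq N_{k}=0\\ \sqrt k\,\mid\,N_1+\cdots+N_k}}
\frac{q^{N_1^2+\cdots+N_k^2-(N_1+\cdots+N_k)^2/k}\,(q)_n}{(q)_{n-N_1}(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}}.
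\end{equation}

The conjectures on double Lambert series discussed in \cite{AAB} have since been settled \cite{CX,CKS,CT,Fang}, but we know of no earlier extension of \eqref{mod5} to all primes. The use of Bailey pairs to connect $q$-series with a real quadratic field goes back to Andrews, Dyson and Hickerson \cite{ADH}, who treated $\mathbb Q(\sqrt6)$. Single and double sums for $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt3)$ and $\mathbb Q(\sqrt6)$ appear in \cite{BK,CFLZ,Lov,LO}, and infinite families of multiple sums attached to special indefinite forms appear in \cite{BLR}. Our general strategy is taken from these papers. The work lies in finding Bailey pairs that reach every ideal class of every field.

Section 2 sets up the Bailey machinery. In Section 3, we prove \eqref{shape} for all $D$ (Theorem \ref{main}). In Section 4, we prove the sign-free version for $D>0$ (Theorem \ref{pos}). In Section 5, we show that \eqref{mod3} and \eqref{mod5} are the only single-sum identities in a natural class containing them (Theorem \ref{single}). We have not found a sign-free version for general $D<0$.

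\section{Background and notation}

Unless stated otherwise, $0<|q|<1$. We set $1/(q)_n=0$ for $n<0$ and $\qb nm=(q)_n/((q)_m(q)_{n-m})$. Besides the $q$-binomial theorem, we need the $q$-Chu-Vandermonde sum and a limit of the $q$-Gauss sum \cite[(II.6), (II.5)]{GR}:
\begin{align}
\sum_{i=0}^x\frac{(q^{-x})_i(b)_i\,q^i}{(q)_i(c)_i}&=\frac{b^x(c/b)_x}{(c)_x},\label{chu}\\
\sum_{i\geq0}\frac{(-c/a)^iq^{\binom i2}(a)_i}{(q)_i(c)_i}&=\frac{(c/a)_\infty}{(c)_\infty}.\label{gauss}
\end{align}

A \emph{Bailey pair relative to $z$} is a pair of sequences with
$$\beta_n=\sum_{m=0}^n\frac{\alpha_m}{(q)_{n-m}(zq)_{n+m}}.$$
Put $E_j(m;z):=(q^{-m})_j(zq^m)_j\,q^j$ and $E_j(m):=E_j(m;1)$. By Bailey inversion \cite{A84}, the defining relation is equivalent to $\alpha_0=\beta_0$ and
\begin{equation}\label{inv}
\alpha_m=(-1)^mq^{\binom m2}\frac{(1-zq^{2m})(zq)_{m-1}}{(q)_m}\sum_{j=0}^mE_j(m;z)\beta_j\qquad(m\geq1).
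\end{equation}
Bailey's lemma \cite{A84} produces from $(\alpha,\beta)$ another pair relative to $z$, namely
\begin{equation}\label{step}
\alpha'_m=z^mq^{m^2}\alpha_m,\qquad \beta'_n=\sum_{j=0}^n\frac{z^jq^{j^2}\beta_j}{(q)_{n-j}}.
\end{equation}

For $s\in\frac12\Z$ we define finite sums $G^{(s)}_j(z)=G^{(s)}_j(z;q)$ of Andrews-Gordon type. Let $G^{(0)}_0=1$ and $G^{(0)}_j=0$ for $j>0$. For $s>0$ and $\nu=\lceil s\rceil-1$, let
$$G^{(s)}_j(z):=\sum_{j=j_0\geq j_1\geq\cdots\geq j_\nu\geq0}\ \prod_{i=1}^{\nu}z^{j_i}q^{j_i^2}\qb{j_{i-1}}{j_i}\times
\begin{cases}1&\text{if $s\in\Z$,}\\ 1/(-z^{1/2}q^{1/2})_{j_\nu}&\text{if $s\notin\Z$,}\end{cases}$$
and $G^{(-s)}_j(z;q):=(-z)^{-j}q^{-\binom{j+1}2}G^{(s)}_j(z^{-1};q^{-1})$.

\begin{lemma}\label{Glemma}
For $s\in\frac12\Z$ and $m\geq0$, we have
$$z^{sm}q^{sm^2}=\sum_{j=0}^m\frac{E_j(m;z)}{(q)_j}\,G^{(s)}_j(z).$$
\end{lemma}

\begin{proof}
The case $s=0$ is trivial, and the case $s=\frac12$ is \eqref{chu} with $x=m$, $b=zq^m$ and $c=-z^{1/2}q^{1/2}$. For $s\geq0$, we pass from $s$ to $s+1$ by \eqref{inv} and \eqref{step}. Replacing $(z,q)$ by $(z^{-1},q^{-1})$ multiplies $E_j(m;z)/(q)_j$ by $(-z)^{-j}q^{-\binom{j+1}2}$, which gives the case $s<0$.
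\end{proof}

For a sequence $X=(X_n)_{n\geq1}$, for $s\in\frac12\Z$ and for $\delta\in\{0,1\}$, define
\begin{align*}
\cK[X]&:=\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q)_n(q)_{n-1}}{(q)_{2n}}\,X_n,\\
(\cC^\delta_sX)_n&:=\sum_{r=1}^nq^{sr(r-\delta)}\,W(n,r)\,G^{(s)}_{n-r}(q^{2r-\delta})\,X_r,
\qquad W(n,r):=\frac{(q)_{2n}(q)_r}{(q)_n(q)_{2r}(q)_{n-r}}.
\end{align*}
Note that $\cC^\delta_0$ is the identity. Warnaar and Zudilin \cite{WZ} proved that $W(n,r)$ is a polynomial with nonnegative integer coefficients for $n\geq r\geq0$.

To a function $\Phi$ on $\Z$ with $\Phi(0)=0$ we attach two sequences $\cP^0[\Phi]$ and $\cP^1[\Phi]$, given by
\begin{equation}\label{Pdef}
\cP^\delta[\Phi]_n:=\frac{(q)_{2n}}{(q)_n}\sum_{m\in\Z}\frac{(-1)^{m-1}q^{\binom m2}\Phi(m)}{(q)_{n-m}(q)_{n+m-\delta}}.
\end{equation}
For $m,n\geq1$, we also put
$$B_n(m):=(-1)^{n-1}q^{\binom{n+1}2-mn}(1+q^m)\frac{(q)_n(q)_{m+n-1}}{(q)_{2n}(q)_{m-n}}.$$

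\begin{lemma}\label{tools}
The following statements hold.
\begin{enumerate}
\item[(i)] $\cP^\delta[q^{sm(m-\delta)}\Phi(m)]=\cC^\delta_s\,\cP^\delta[\Phi]$.
\item[(ii)] If $\Phi$ is odd, then $\cP^0[\Phi]$ is the unique sequence $X$ such that $\Phi(m)=\sum_{n=1}^mB_n(m)X_n$ for all $m\geq1$.
\item[(iii)] If $\sum_{m\in\Z}|q^{m(m-1)}\Phi(m)|<\infty$, then
\begin{equation}\label{sum1}
\cK\big[q^{-n}\cP^1[\Phi]_n\big]=\Big(\sum_{m\geq1}-\sum_{m\leq0}\Big)q^{m(m-1)}\Phi(m).
\end{equation}
If, in addition, $\Phi$ is odd, then
\begin{equation}\label{sum0}
\cK\big[\cP^0[\Phi]\big]=\sum_{m\geq1}q^{m^2}\Phi(m).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Group the terms $m$ and $\delta-m$ in \eqref{Pdef}. The sum there becomes the term $\beta_{n-\delta}$ of a Bailey pair relative to $z=q^\delta$, and $\beta_0=0$ when $\delta=0$. Multiplying $\Phi(m)$ by $q^{sm(m-\delta)}$ multiplies each $\alpha_m$ by $z^{sm}q^{sm^2}$. Since $E_r(m;z)E_{n-r}(m-r;zq^{2r})=E_n(m;z)$, Lemma \ref{Glemma} with $(m,z)$ replaced by $(m-r,zq^{2r})$ gives
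$$z^{sm}q^{sm^2}E_r(m;z)=z^{sr}q^{sr^2}\sum_{n=r}^mE_n(m;z)\frac{G^{(s)}_{n-r}(zq^{2r})}{(q)_{n-r}}.$$
Now (i) follows from \eqref{inv}.

If $\Phi$ is odd and $\delta=0$, then $\alpha_m=(-1)^{m-1}q^{\binom m2}(1-q^m)\Phi(m)$, and (ii) is \eqref{inv} with $z=1$.

For (iii), take $a=q^m$ and $c=q^{2m+1-\delta}$ in \eqref{gauss} to get, for $m\geq1$,
$$\sum_{n\geq m}\frac{(-1)^{n-1}q^{\binom{n+1}2-\delta n}(q)_{n-1}}{(q)_{n-m}(q)_{n+m-\delta}}=\frac{(-1)^{m-1}q^{\binom{m+1}2-\delta m}}{(1-q^m)^{1-\delta}}.$$
Both identities follow on interchanging the sums over $n$ and $m$. The double series converge absolutely by the hypothesis on $\Phi$.
\end{proof}

\section{An identity for every quadratic character}

Let $Q=[a,b,c]$ denote the integral form $ax^2+bxy+cy^2$. Assume that $Q(x,y)>0$ for all real $x,y\geq0$ that are not both zero, and put
$$Z_Q(q):=\sum_{m\geq1}\ \sideset{}{'}\sum_{x+y=m}q^{Q(x,y)}.$$
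Here $x,y$ are nonnegative integers, and the prime means that terms with $xy=0$ have weight $\frac12$.

We attach to $D$ a finite list $\cF(D)$ of such forms.
\begin{itemize}
\item If $D>0$, it consists of the forms of discriminant $D$ with $a,c>0$ and $b>a+c$.
\item If $D<-4$, it has the two entries $[a,b,c]$ and $[a,-b,c]$ for each reduced positive definite form $[a,b,c]$ of discriminant $D$. Repetitions are kept.
\item The only entry of $\cF(-3)$ is $[1,1,1]$, and the only entry of $\cF(-4)$ is $[1,0,1]$.
\end{itemize}
Then
\begin{equation}\label{cones}
L_D(q)=\sum_{Q\in\cF(D)}Z_Q(q).
\end{equation}
For $D>0$, this is Zagier's decomposition of the Dedekind zeta function \cite[Section 14]{Z}, read coefficient by coefficient. For $D<0$, Dirichlet's formula \cite[Section 8]{Z} says that $L_D(q)$, multiplied by the number of units, is the sum of $q^{Q(x,y)}$ over the reduced forms $Q$ and the nonzero $(x,y)\in\Z^2$. We obtain \eqref{cones} by cutting the plane into its four quadrants, or into six equivalent sectors when $D=-3$.

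For $r\geq1$ and $0\leq j,l<r$ with $j+l\leq r$, define
$$T(r,j,l):=q^{2jl}(q^j+q^l-1-q^r)\frac{(q)_{r+j-l-1}(q)_{r-j+l-1}}{(q)_{r-1}(q)_j(q)_l(q)_{r-j-l}},$$
and let $T(r,r,0)=T(r,0,r):=-\frac12(q)_{2r-1}/(q)_{r-1}^2$. With $\sigma=(b-1)/2$, set
\begin{equation}\label{PQ}
P^Q_n:=\sum_{r=1}^n\ \sum_{\substack{j,l\geq0\\ j+l\leq r}}q^{(\sigma-1)r^2}\,W(n,r)\,T(r,j,l)\,G^{(\sigma-1)}_{n-r}(q^{2r})\,G^{(a-\sigma)}_j(1)\,G^{(c-\sigma)}_l(1).
\end{equation}

\begin{theorem}\label{main}
For every form $Q$ as above, $P^Q_n\in\frac12\Z[q,q^{-1}]$ and $\cK[P^Q]=Z_Q(q)$. For the discriminant $D$ of any quadratic field, $P_n:=\sum_{Q\in\cF(D)}P_n^Q$ lies in $\Z[q,q^{-1}]$, and
$$\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q)_n(q)_{n-1}}{(q)_{2n}}\,P_n(q)=\sum_{n\geq1}\frac{(\frac Dn)\,q^n}{1-q^n}.$$
\end{theorem}

The proof rests on a convolution formula, which we derive in two steps.

\begin{lemma}\label{conv}
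Let $M\geq0$. For indeterminates $\lambda,\mu$, put $a=\lambda^2$, $b=\mu^2$ and
$$t_i:=(-1)^iq^{\binom{i+1}2-iM}\frac{(a)_i(b)_i(abq^{2i})_{M-i}}{(q)_i(q)_{M-i}}.$$
Then
\begin{equation}\label{conv2}
\sum_{x+y=M}q^{xy}b^xa^y\frac{(a)_x(b)_y}{(q)_x(q)_y}(1-\lambda q^x)(1-\mu q^y)
=(1+\lambda\mu q^M)\sum_{i=0}^M\frac{1-\lambda-\mu+\lambda\mu q^i}{1+\lambda\mu q^i}\,t_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $V(a,b;M)$ be the left-hand side with the factor $(1-\lambda q^x)(1-\mu q^y)$ removed. By \eqref{chu} with $c=0$, we have $q^{xy}b^x=\sum_i(q^{-x})_i(bq^y)_iq^i/(q)_i$. Insert this and replace $x$ by $x+i$. The $q$-binomial theorem then gives
\begin{equation}\label{conv1}
V(a,b;M)=\sum_{i=0}^M(-1)^iq^{\binom{i+1}2-iM}\frac{(a)_i(b)_i}{(q)_i}\sum_{x+y=M-i}\frac{(aq^i)_x(bq^i)_y}{(q)_x(q)_y}(aq^i)^y=\sum_{i=0}^Mt_i.
\end{equation}
An extra factor $1-q^x$ in the summand turns $V(a,b;M)$ into $b(1-a)V(aq,b;M-1)$. By \eqref{conv1}, this equals
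$$\sum_{i=0}^M\frac{bq^i(1-aq^i)(1-q^{M-i})}{1-abq^{2i}}\,t_i.$$
The factor $1-q^y$ has the same effect with $a$ and $b$ interchanged. Now
$$(1-\lambda q^x)(1-\mu q^y)=1+\lambda\mu q^M-\lambda-\mu+\lambda(1-q^x)+\mu(1-q^y).$$
Hence the left-hand side of \eqref{conv2} is the sum over $i$ of $t_i$ times
$$1+\lambda\mu q^M-\lambda-\mu+\frac{(\lambda+\mu)\lambda\mu q^i(1-q^{M-i})}{1+\lambda\mu q^i}
=(1+\lambda\mu q^M)\Big(1-\frac{\lambda+\mu}{1+\lambda\mu q^i}\Big),$$
as required.
\end{proof}

\begin{lemma}\label{trinion}
For $m\geq1$ and $j,l\geq0$, we have
$$\sideset{}{'}\sum_{x+y=m}q^{xy}\,\frac{E_j(x)}{(q)_j}\frac{E_l(y)}{(q)_l}=\sum_{r=\max(1,j+l)}^mT(r,j,l)B_r(m).$$
\end{lemma}

\begin{proof}
Both sides vanish if $m<j+l$. Otherwise, take $M=m-j-l$ in \eqref{conv2}, divide by $(1-\lambda^2)(1-\mu^2)$, and let $\lambda\to q^j$ and $\mu\to q^l$. With $X=x+j$, we have
$$\frac{(1-\lambda q^x)(\lambda^2)_x}{(1-\lambda^2)(q)_x}\longrightarrow(-1)^jq^{jX-\binom{j+1}2}\frac{E_j(X)}{(q)_{2j}},$$
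except that the limit is half of this when $X=0$. The same applies to $\mu$ and $Y=y+l$. So the left-hand side tends to
$$\kappa\sideset{}{'}\sum_{X+Y=m}q^{XY}E_j(X)E_l(Y),\qquad\text{where }\ \kappa:=\frac{(-1)^{j+l}q^{(j+l)m-2jl-\binom{j+l+1}2}}{(q)_{2j}(q)_{2l}}.$$
On the right-hand side put $r=i+j+l$. A term with $r=0$ tends to $0$, because $(1)_m=0$. A term with $r\geq1$ tends to
$$\kappa\,B_r(m)\,\frac{q^{2jl}(q)_{2j}(q)_{2l}}{(q)_{r-1}(q)_i}\,\lim\frac{(\lambda+\mu-1-\lambda\mu q^i)(\lambda^2)_i(\mu^2)_i}{(1-\lambda^2)(1-\mu^2)}.$$
If $j,l<r$, the last limit is $(q^j+q^l-1-q^r)(q)_{2j+i-1}(q)_{2l+i-1}/((q)_{2j}(q)_{2l})$. If $\{j,l\}=\{r,0\}$, it is $-1/(2+2q^r)$. In both cases the term equals $\kappa(q)_j(q)_lT(r,j,l)B_r(m)$.
\end{proof}

\begin{lemma}\label{Tpoly}
Each $T(r,j,l)$ lies in $\frac12\Z[q]$.
\end{lemma}

\begin{proof}
We have $T(r,r,0)=-\frac12(1-q^{2r-1})\qb{2r-2}{r-1}$. For the other values, put
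$$S(j,l,i):=\frac{(q)_{2j+i}(q)_{2l+i}}{(q)_{j+l+i}(q)_j(q)_l(q)_i},$$
with $S=0$ if an argument is negative. If $j,l<r$ and $i=r-j-l$, then
$$T(r,j,l)=q^{2jl}\big(q^{j+l}S(j,l,i-1)-(1-q^{i+1})S(j-1,l-1,i+1)\big).$$
Counting cyclotomic factors shows that $S(j,l,i)\in\Z[q]$, provided that
$$\lfloor2x+z\rfloor+\lfloor2y+z\rfloor\geq\lfloor x+y+z\rfloor+\lfloor x\rfloor+\lfloor y\rfloor+\lfloor z\rfloor$$
for real $x,y,z$. The difference of the two sides has period $1$ in each variable. On $[0,1)^3$ it is nonnegative, since $\max(2x+z,2y+z)\geq x+y+z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_Q$ be the odd function with $\Phi_Q(m)=\sum'_{x+y=m}q^{Q(x,y)-m^2}$ for $m\geq1$. When $x+y=m$,
$$Q(x,y)-m^2=(\sigma-1)m^2+xy+(a-\sigma)x^2+(c-\sigma)y^2.$$
Expand $q^{(a-\sigma)x^2}$ and $q^{(c-\sigma)y^2}$ by Lemma \ref{Glemma} with $z=1$, and apply Lemma \ref{trinion}. This yields
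$$q^{-(\sigma-1)m^2}\Phi_Q(m)=\sum_{r=1}^mB_r(m)\sum_{j+l\leq r}T(r,j,l)\,G^{(a-\sigma)}_j(1)\,G^{(c-\sigma)}_l(1).$$
Parts (ii) and (i) of Lemma \ref{tools} now show that $\cP^0[\Phi_Q]=P^Q$. Since $Q(x,y)/(x+y)^2$ has a positive lower bound on the quadrant, \eqref{sum0} applies and gives $\cK[P^Q]=Z_Q(q)$. The identity for $L_D(q)$ follows from \eqref{cones}.

It remains to prove integrality. By \eqref{Pdef}, $(q)_nP^Q_n\in\frac12\Z[q,q^{-1}]$, so it suffices to exclude poles of $P^Q_n$ at roots of unity. By Lemma \ref{Tpoly}, the only factors in the denominators of \eqref{PQ} that could cause them are $1+q^{e/2}$ with $e$ odd, and these occur only when $b$ is even. Every root of unity has a square root whose order is odd or divisible by $4$, and no odd power of that square root is $-1$. Hence $P^Q_n\in\frac12\Z[q,q^{-1}]$.

Finally, the first coefficients of the forms in $\cF(D)$ make up the same multiset as the last coefficients. Thus $\sum_Q\Phi_Q(m)$ has integer coefficients. So does $(q)_nP_n$, and therefore so does $P_n$.
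\end{proof}

\begin{remark}
The only form in $\cF(5)$ is $[1,3,1]$. Here \eqref{PQ} has the single term $T(n,0,0)=1$, which gives \eqref{mod5}. Replacing $q$ by $q^{-1}$ turns $\Phi_{[1,3,1]}$ into $\Phi_{[1,1,1]}$ and multiplies $B_n(m)$ by $(-1)^{n-1}q^{\binom n2}$. Hence $P^{[1,1,1]}_n=(-1)^{n-1}q^{\binom n2}$ by Lemma \ref{tools}(ii), which gives \eqref{mod3}. For the next two primes, $p=7$ and $p=11$, the forms are $[1,\pm1,2]$ and $[1,\pm1,3]$.
\end{remark}

\section{A sign-free identity for real quadratic fields}

The terms of \eqref{PQ} have both signs. For $D>0$, a different decomposition removes this cancellation.

Let $u,v,w\geq0$ be integers with $k:=u+v+w\geq1$. Writing $|N|=N_1+\cdots+N_k$, define
$$H^{u,v,w}_n:=\sum_{\substack{n\geq N_1\geq\cdots\geq N_k=0\\ |N|\equiv v\ (\mathrm{mod}\ k)}}
\frac{q^{N_1^2+\cdots+N_k^2-N_1-\cdots-N_{u+v}-(|N|-u)(|N|-v)/k}\,(q)_n}{(q)_{n-N_1}(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}}.$$
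Let $J$ be the operator $(JX)_n=(1+q^n)X_n$.

Now let $D>0$, and denote conjugation in $\mathbb Q(\sqrt D)$ by a prime. Let $\varepsilon>1$ generate the group of totally positive units. Choose one ideal $\fa$ in each narrow ideal class. On $\fa$ we have the integer-valued forms
$$Q(\theta):=\frac{\theta\theta'}{N\fa},\qquad\langle\theta_1,\theta_2\rangle:=\frac{\theta_1\theta_2'+\theta_1'\theta_2}{N\fa}.$$
Choose a totally positive $\omega\in\fa$ for which $A:=Q(\omega)$ is least, and consider the finite set
$$\Delta(\fa):=\fa\cap\{\xi_1\omega+\xi_2\varepsilon\omega:\ \xi_1>0,\ \xi_2\geq0,\ \xi_1+\xi_2\leq1\}.$$
To each $\theta\in\Delta(\fa)$ we attach the integers
\begin{gather*}
h:=\langle\omega-\theta,\omega+\varepsilon\omega\rangle,\qquad d:=\max(0,A-\lfloor h/2\rfloor),\\
u:=\langle\theta,\omega\rangle-A-d,\qquad v:=\langle\theta,\varepsilon\omega\rangle-A-d,\qquad w:=h-2A+2d.
\end{gather*}
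Observe that $w\in\{0,1\}$ if $d>0$. With $H=H^{u,v,w}$, put
$$P_n^{\fa,\theta}:=\begin{cases}
q^{Q(\theta)-A}\,(\cC^0_{A-1}H)_n&\text{if $h=0$,}\\[2pt]
q^{Q(\theta)-n}\,(\cC^1_{A-1}JH)_n&\text{if $h>0$ and $d=0$,}\\[2pt]
q^{Q(\theta)-d-n}\,(\cC^1_{A-1-d}J^{1-w}\cC^0_dJ^wH)_n&\text{if $h>0$ and $d>0$.}
\end{cases}$$

\begin{theorem}\label{pos}
Let $D>0$ be the discriminant of a quadratic field. The integers $h,u,v,w$ and all subscripts of $\cC$ above are nonnegative. Thus $P_n^{\fa,\theta}$ is a sum of products of powers of $q$, binomials $1+q^r$, Gaussian polynomials and polynomials $W$, and it has nonnegative coefficients. Moreover,
$$\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q)_n(q)_{n-1}}{(q)_{2n}}\sum_{\fa}\sum_{\theta\in\Delta(\fa)}P_n^{\fa,\theta}(q)=\sum_{n\geq1}\frac{(\frac Dn)\,q^n}{1-q^n}.$$
\end{theorem}

We need two lemmas about the function
$$\Phi_{u,v,w}(m):=\Big(\sum_{\substack{x,y\geq0\\x+y=m-1}}-\sum_{\substack{x,y<0\\x+y=m-1}}\Big)q^{kxy+ux+vy},\qquad k=u+v+w.$$

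\begin{lemma}\label{seed}
We have $\cP^1[\Phi_{u,v,w}]=JH^{u,v,w}$. Equivalently, for $n\geq1$,
\begin{equation}\label{seedeq}
\sum_{m\in\Z}(-1)^{m-1}q^{\binom m2}\qb{2n-1}{n-m}\Phi_{u,v,w}(m)=(q)_{n-1}H^{u,v,w}_n.
\end{equation}
\end{lemma}

For $k=1$, this amounts to Andrews' Bailey pairs for the seventh order mock theta functions \cite{A86}. As $n\to\infty$, it compares the Hecke-type formula for the level $k$ string functions of $A_1^{(1)}$ (see \cite[Section 3]{SW2}) with the formula of Lepowsky and Primc \cite{LP}. Sums closely related to $H_n^{u,v,w}$ occur in the higher-level Bailey lemma of Schilling and Warnaar \cite{SW1}. The functional $\Lambda$ below is borrowed from the Laplace transform method of quantum topology \cite{BBL,Park}.

\begin{proof}
Both sides of \eqref{seedeq} are Laurent polynomials, so we may assume that $q$ is real and $q>1$. Put $\ell=u+v$ and $R(i):=(q^{i+1})_{n-1}(q^{-i})_n$. On power series in $z$ with positive radius of convergence, define a linear functional by
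$$\Lambda\Big(\sum_{i\geq0}f_iz^i\Big):=\sum_{\substack{i\geq0\\ i\equiv v\ (\mathrm{mod}\ k)}}f_i\,q^{-(i-u)(i-v)/k}.$$
Checking on monomials, we see that
\begin{equation}\label{shift}
\Lambda\big(z^{kr}q^{kr^2-\ell r}f(zq^{2r})\big)=\Lambda(f(z))\qquad(r\geq0).
\end{equation}
We show that both sides of \eqref{seedeq} equal
\begin{equation}\label{middle}
\Lambda\Big(\sum_{i\geq0}R(i)z^i-\sum_{i<0}R(i)z^{\ell-i}\Big).
\end{equation}

On the line $x+y=m-1$, the signed sum defining $\Phi_{u,v,w}(m)$ is the sum over $x\geq0$ minus the sum over $y<0$. Both converge because $q>1$. Thus
$$\Phi_{u,v,w}(m)=\sum_{x\geq0}q^{-x(kx+v-u)}q^{(kx+v)(m-1)}-\sum_{y<0}q^{-y(ky+u-v)}q^{(ky+u)(m-1)}.$$
By the $q$-binomial theorem, $\sum_m(-1)^{m-1}q^{\binom m2+i(m-1)}\qb{2n-1}{n-m}=R(i)$. So the left-hand side of \eqref{seedeq} is
$$\sum_{x\geq0}q^{-x(kx+v-u)}R(kx+v)-\sum_{y<0}q^{-y(ky+u-v)}R(ky+u).$$
This is \eqref{middle}, since $0\leq u,v\leq k$ and $R(0)=0$.

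For the right-hand side, we have $H_n^{u,v,w}=\Lambda(g)$, where
$$g(z):=\sum_{n\geq N_1\geq\cdots\geq N_k=0}\frac{z^{|N|}q^{N_1^2+\cdots+N_k^2-N_1-\cdots-N_\ell}\,(q)_n}{(q)_{n-N_1}\cdots(q)_{N_{k-1}-N_k}}.$$
We evaluate $g$ with the Bailey lattice \cite{AgAB}. Start from the pair relative to $z$ with $\beta=(1,0,0,\dots)$, whose $\alpha$ is given by \eqref{inv}, and apply \eqref{step} $k-\ell$ times. The identity
$$\frac{1-zq^{2r}}{(q)_{n-r}(z)_{n+r+1}}=\frac1{(q)_{n-r}(z)_{n+r}}-\frac{zq^{2r}}{(q)_{n-r-1}(z)_{n+r+1}}$$
converts the result into a pair relative to $z/q$ with the same $\beta$. Apply \eqref{step} to this pair $\ell$ times. The final $\beta_n$ is $g(z)/(q)_n$, and its defining relation reads
$$g(z)=\sum_{r=0}^n(-1)^rq^{\binom r2}\qb nr z^{kr}q^{kr^2-\ell r}\left(\frac1{(zq^r)_n}-\frac{(1-q^{n-r})(zq^{2r})^{\ell+1}}{(zq^r)_{n+1}}\right).$$
By \eqref{shift},
$$\Lambda(g)=\Lambda\left(\sum_{r=0}^n\qb nr\frac{(-1)^rq^{\binom r2}}{(zq^{-r})_n}-(1-q^n)z^{\ell+1}\sum_{r=0}^{n-1}\qb{n-1}r\frac{(-1)^rq^{\binom r2}}{(zq^{-r})_{n+1}}\right).$$
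Expand in powers of $z$ and sum over $r$, using the $q$-binomial theorem for both steps. The argument of $\Lambda$ becomes
$$\frac1{(q)_{n-1}}\sum_{i\geq0}\big(R(i)z^i-R(-1-i)z^{\ell+1+i}\big).$$
Hence $(q)_{n-1}\Lambda(g)$ also equals \eqref{middle}.
\end{proof}

\begin{lemma}\label{switch}
Let $w\in\{0,1\}$, let $d\geq0$ be an integer, and put $\Psi(m)=q^{dm^2}\Phi_{u,v,w}(m)$. Then $\Psi(-m)=-q^{wm}\Psi(m)$, and
$$\cP^0[\Psi]=\cC_d^0J^wH^{u,v,w},\qquad\cP^1[\Psi]=J^{1-w}\cC_d^0J^wH^{u,v,w}.$$
\end{lemma}

\begin{proof}
The symmetry follows from the substitution $(x,y)\mapsto(-1-y,-1-x)$. Since $1/(q)_{n+m-1}=(1-q^{n+m})/(q)_{n+m}$, we have
$$\cP^1[\Psi]_n=\cP^0[\Psi]_n-q^n\cP^0[q^m\Psi(m)]_n.$$
Replacing $m$ by $-m$ in \eqref{Pdef} gives $\cP^0[q^m\Psi(m)]=-\cP^0[q^{wm}\Psi(m)]$. So $\cP^0[q^m\Psi(m)]$ is $-\cP^0[\Psi]$ if $w=0$, and it is $0$ if $w=1$. In both cases $\cP^1[\Psi]=J^{1-w}\cP^0[\Psi]$. For $d=0$, this and Lemma \ref{seed} give $\cP^0[\Phi_{u,v,w}]=J^wH^{u,v,w}$. The general case follows from Lemma \ref{tools}(i).
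\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Fix $\fa$ and put $k=A(\varepsilon+\varepsilon'-2)\geq1$. Then
$$Q(x\omega+y\varepsilon\omega)=A(x+y)^2+kxy.$$
Let $\theta=\xi_1\omega+\xi_2\varepsilon\omega\in\Delta(\fa)$. We find that $h=(4A+k)(1-\xi_1-\xi_2)\geq0$ and $u+v+w=k$. By definition, $0\leq d\leq A$ and $w\geq0$. The inequality of arithmetic and geometric means and the minimality of $A$ show that $\langle\theta,\omega\rangle$ and $\langle\theta,\varepsilon\omega\rangle$ are at least $2\sqrt{Q(\theta)A}\geq2A$. Hence $u,v\geq0$.

Next, $\gamma:=(\omega-\theta)'\omega/N\fa$ is an algebraic integer, and $h=(1+\varepsilon)(\gamma+\gamma'\varepsilon^{-1})$. The norm of $1+\varepsilon$ exceeds $1$, so $h\neq1$. Therefore $d\leq A-1$ whenever $h>0$. This proves the assertions on nonnegativity.

The integral ideals in the narrow class of $\fa^{-1}$ are the ideals $\theta\fa^{-1}$, where $\theta$ runs over the totally positive elements of $\fa$ modulo powers of $\varepsilon$. The norm of $\theta\fa^{-1}$ is $Q(\theta)$. A system of representatives is formed by the points $\xi_1\omega+\xi_2\varepsilon\omega$ of $\fa$ with $\xi_1>0$ and $\xi_2\geq0$. Each of these is uniquely $\theta+x\omega+y\varepsilon\omega$, with integers $x,y\geq0$ and with $\theta\in\fa$ in the parallelogram $0<\xi_1\leq1$, $0\leq\xi_2<1$.

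By the minimality of $A$, every such $\theta\neq\omega$ has $0<\xi_1,\xi_2<1$. So $\theta\mapsto\omega+\varepsilon\omega-\theta$ matches the points with $\xi_1+\xi_2>1$ with those with $\xi_1+\xi_2<1$. As $Q$ is even, the contribution of our class to $L_D(q)$ is
\begin{equation}\label{classsum}
\sum_{\substack{\theta\in\Delta(\fa)\\h=0}}\ \sum_{x,y\geq0}q^{Q(\theta+x\omega+y\varepsilon\omega)}
+\sum_{\substack{\theta\in\Delta(\fa)\\h>0}}\Big(\sum_{x,y\geq0}+\sum_{x,y<0}\Big)q^{Q(\theta+x\omega+y\varepsilon\omega)}.
\end{equation}
With $m=x+y+1$, the exponent is
$$Q(\theta)-d+(A-d)m(m-1)+dm^2+kxy+ux+vy.$$

If $h=0$, then $d=A$ and $w=0$, so $\Phi_{u,v,0}$ is odd. The term of \eqref{classsum} belonging to $\theta$ is
$$q^{Q(\theta)-A}\sum_{m\geq1}q^{m^2}\cdot q^{(A-1)m^2}\Phi_{u,v,0}(m).$$
This equals $\cK[P^{\fa,\theta}]$ by \eqref{sum0} and Lemma \ref{switch}. If $h>0$, the term belonging to $\theta$ is
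$$q^{Q(\theta)-d}\Big(\sum_{m\geq1}-\sum_{m\leq0}\Big)q^{m(m-1)}\cdot q^{(A-1-d)m(m-1)}q^{dm^2}\Phi_{u,v,w}(m).$$
This equals $\cK[P^{\fa,\theta}]$ by \eqref{sum1} and Lemma \ref{tools}(i), together with Lemma \ref{seed} if $d=0$ and Lemma \ref{switch} if $d>0$. The convergence hypothesis of Lemma \ref{tools}(iii) holds in both cases, because the exponents in \eqref{classsum} are at least $Am^2-O(|m|)$. Summing over $\theta$ and $\fa$ finishes the proof.
\end{proof}

\begin{corollary}
Let $p=\tau^2+4$ be a prime, with $\tau\geq1$, such that $\mathbb Q(\sqrt p)$ has class number one. Then \eqref{shape} holds for $D=p$, with $P_n$ given by \eqref{yokoi} and $k=\tau^2$. This applies to $p=5,13,29,53,173,293$.
\end{corollary}

\begin{proof}
The fundamental unit is $\varepsilon_0=(\tau+\sqrt p)/2$, of norm $-1$, so there is one narrow class. Take $\fa=\Z[\varepsilon_0]$, $\omega=1$ and $\varepsilon=\varepsilon_0^2=1+\tau\varepsilon_0$. The points of $\Delta(\fa)$ are $\theta=1+i\varepsilon_0$ with $0\leq i<\tau$. They have $h=0$, $u=\tau i$, $v=k-\tau i$ and $Q(\theta)-1=uv/k$. Hence $P_n^{\fa,\theta}=q^{uv/k}H_n^{u,v,0}$, which is the part of \eqref{yokoi} with $|N|\equiv-\tau i\pmod k$.
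\end{proof}

\section{Single sums and an open problem}

The quotient $(q)_n(q)_{n-1}/(q)_{2n}$ in \eqref{mod3} and \eqref{mod5} is the reciprocal of $(1-q^n)\qb{2n}n$. One might hope to avoid multiple sums by changing the power of $q$ and the Gaussian polynomial. The next result rules this out.

\begin{theorem}\label{single}
Let $\chi$ be a real Dirichlet character and let $\eta=\pm1$. Let $e_1<e_2<\cdots$ be integers such that $e_n$ is a polynomial of degree $2$ in $n$. Let $U_n=\prod_{i=1}^{\rho}\qb{a_in}{b_in}$, where $\rho\geq1$ and $a_i>b_i\geq1$ are integers. If
$$\sum_{n\geq1}\frac{\eta^{n-1}q^{e_n}}{(1-q^n)U_n}=\sum_{n\geq1}\frac{\chi(n)\,q^n}{1-q^n},$$
then this identity is \eqref{mod3} or \eqref{mod5}.
\end{theorem}

\begin{proof}
Let $t_n$ be the $n$th term on the left, and let $c_N=\sum_{d\mid N}\chi(d)$ be the coefficient of $q^N$ on the right. Since $\chi$ is real, $c_N\geq0$ for all $N$, and $c_N\geq1$ if $N$ is a square. Clearly $e_1=1$. The differences $e_{n+1}-e_n$ increase strictly, so $e_3\geq2e_2$ and $e_4\geq e_3+e_2+1$. Also $e_4=3e_3-3e_2+1$. We may assume that $a_i\geq2b_i$.

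\smallskip
\noindent
\emph{Case 1: $\rho\geq2$.} Here $t_1=q-(\rho-1)q^2+\cdots$, so $c_2\geq0$ forces $\rho=2$, $e_2=2$ and $\eta=1$. Write $1/U_1=(1-q)^2(1-q^2)^\gamma(1+O(q^3))$. Then $\gamma\geq-2$, with equality only for $U_n=\qb{2n}n^2$. Since $c_3=-\gamma-2\geq0$, equality holds. But then $t_1+t_2=q-2q^4+\cdots$, so $c_4<0$.

\smallskip
\noindent
\emph{Case 2: $\rho=1$ and $b_1\geq2$.} Here $t_1=q-q^3+\gamma q^4+\cdots$ with $\gamma\leq1$, and $t_2=\eta q^{e_2}(1-q+\cdots)$. The conditions $c_2,c_3\geq0$ force $e_2=3$ and $\eta=1$. Then $c_4=\gamma-1\leq0$, which is impossible.

\smallskip
\noindent
\emph{Case 3: $U_n=\qb{an}n$ with $a\geq2$.} Now
$$t_1=\sum_{j\geq0}q^{1+aj},\qquad t_2=\eta\sum_{j\geq0}\big(q^{e_2+(2a-1)j}-q^{e_2+1+2aj}\big),\qquad t_3=\frac{q^{e_3}(1-q)(1-q^2)}{(q^{3a-2})_3}.$$
The first negative term of $t_2$ has exponent less than $e_3$, so $t_1$ must cancel it. Hence $a\mid e_2$ if $\eta=1$, and $a\mid e_2-1$ if $\eta=-1$. If $e_2\geq5$, then $c_4\geq1$ forces $a=3$, and $c_9\geq1$ then forces $\eta=1$ and $e_2=9$. This leaves seven triples $(e_2,\eta,a)$.
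\begin{itemize}
\item For $(3,1,3)$ and $(4,-1,3)$ we get $c_4=0$. For $(9,1,3)$ we get $c_{16}=0$.
\item For $(2,1,2)$ we have $t_1+t_2=q+q^2+2q^5+O(q^8)$. From $c_4\geq1$ we get $e_3=4$ and $e_4=7$, and then $c_6=-1$.
\item For $(4,1,4)$ we have $t_1+t_2=\sum_{j\geq0}(q^{1+8j}+q^{4+7j})$, so $c_{16}\geq1$ gives $e_3\leq16$. The terms $-q^{e_3+1}-q^{e_3+2}$ of $t_3$ must be cancelled by $t_1+t_2$. This forces $e_3=16$ and $e_4=37$, and then $c_{28}=-1$.
\item For $(4,1,2)$ we have $t_1+t_2=q+q^3+q^4+2q^7+O(q^{10})$ and $e_3\geq8$. From $c_9\geq1$ we get $e_3=9$, so $e_n=n^2$.
\item For $(3,-1,2)$ we have $t_1+t_2=q+q^4+q^5-q^6+\cdots$ and $e_3\geq6$. From $c_6\geq0$ we get $e_3=6$, so $e_n=\binom{n+1}2$.
\end{itemize}
Only the last two triples survive, and they give \eqref{mod3} and \eqref{mod5}.
\end{proof}

The proof of Theorem \ref{pos} needs $k>0$, which holds because the norm form is indefinite. For imaginary fields we therefore have only the signed sums \eqref{PQ}, and we leave the following question open.

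\begin{problem}
For every $D<0$, is there an identity \eqref{shape} in which $P_n$ or $(-1)^{n-1}P_n$ is a sign-free multiple sum?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AgAB} A. K. Agarwal, G. E. Andrews and D. M. Bressoud, \emph{The Bailey lattice}, J. Indian Math. Soc. \textbf{51} (1987), 57--73.

\bibitem{AAB} T. Amdeberhan, G. E. Andrews and C. Ballantine, \emph{Lambert series and double Lambert series}, J. Combin. Theory Ser. A \textbf{221} (2026), 106154; arXiv:2506.18712.

\bibitem{A84} G. E. Andrews, \emph{Multiple series Rogers-Ramanujan type identities}, Pacific J. Math. \textbf{114} (1984), 267--283.

\bibitem{A86} G. E. Andrews, \emph{The fifth and seventh order mock theta functions}, Trans. Amer. Math. Soc. \textbf{293} (1986), 113--134.

\bibitem{ADH} G. E. Andrews, F. J. Dyson and D. Hickerson, \emph{Partitions and indefinite quadratic forms}, Invent. Math. \textbf{91} (1988), 391--407.

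\bibitem{BBL} A. Beliakova, C. Blanchet and T. T. Q. L\^e, \emph{Unified quantum invariants and their refinements for homology $3$-spheres with $2$-torsion}, Fund. Math. \textbf{201} (2008), 217--239.

\bibitem{BK} K. Bringmann and B. Kane, \emph{Multiplicative $q$-hypergeometric series arising from real quadratic fields}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2191--2209.

\bibitem{BLR} K. Bringmann, J. Lovejoy and L. Rolen, \emph{On some special families of $q$-hypergeometric Maass forms}, Int. Math. Res. Not. (2018), no. 18, 5537--5561.

\bibitem{CX} R. Chen and T. Xu, \emph{Transformation formulae and applications for double Lambert series}, arXiv:2605.28393.

\bibitem{CFLZ} D. Corson, D. Favero, K. Liesinger and S. Zubairy, \emph{Characters and $q$-series in $\mathbb Q(\sqrt2)$}, J. Number Theory \textbf{107} (2004), 392--405.

\bibitem{CKS} S.-P. Cui, R. Kumar and A. Singh, \emph{Two proofs of a conjecture of Amdeberhan, Andrews and Ballantine for double Lambert series and a new representation for $E_2(q)$}, arXiv:2605.21163.

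\bibitem{CT} S.-P. Cui and D. Tang, \emph{Identities and transformations for Lambert series and double Lambert series}, arXiv:2604.08839.

\bibitem{Fang} Q. Fang, \emph{On the double Lambert series conjecture of Andrews-Dixit-Schultz-Yee}, arXiv:2604.06242.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{LP} J. Lepowsky and M. Primc, \emph{Structure of the Standard Modules for the Affine Lie Algebra $A_1^{(1)}$}, Contemp. Math. \textbf{46}, Amer. Math. Soc., 1985.

\bibitem{Lov} J. Lovejoy, \emph{Overpartitions and real quadratic fields}, J. Number Theory \textbf{106} (2004), 178--186.

\bibitem{LO} J. Lovejoy and R. Osburn, \emph{Real quadratic double sums}, Indag. Math. \textbf{26} (2015), 697--712.

\bibitem{Park} S. Park, \emph{Inverted state sums, inverted Habiro series, and indefinite theta functions}, arXiv:2106.03942.

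\bibitem{SW1} A. Schilling and S. O. Warnaar, \emph{A higher level Bailey lemma: proof and application}, Ramanujan J. \textbf{2} (1998), 327--349.

\bibitem{SW2} A. Schilling and S. O. Warnaar, \emph{Conjugate Bailey pairs}, arXiv:math/9906092.

\bibitem{WZ} S. O. Warnaar and W. Zudilin, \emph{A $q$-rious positivity}, Aequationes Math. \textbf{81} (2011), 177--183.

\bibitem{Z} D. B. Zagier, \emph{Zetafunktionen und quadratische K\"orper}, Springer, 1981.

\end{thebibliography}

\end{document}
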